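\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\vcd}{\mathsf{vcd}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Finite index subgroups of braid groups]{Topological complexity of finite index subgroups of Artin's braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the topological complexity, and all higher topological complexities, of every finite index subgroup $H$ of the braid group on $n\ge3$ strands. The topological complexity is $2n-2$ if $H$ modulo its centre has two non-conjugate subgroups of the same prime order, and $2n-3$ otherwise. In particular the value is $2n-3$ for every mixed braid group, while the group of braids inducing even permutations has value $2n-2$ exactly when $n$ or $n-1$ is an odd prime.
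\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(X)$ measures how discontinuous a motion planning rule on a space $X$ must be \cite{Far}. It is the first term $\TC_2(X)$ of Rudyak's sequence of higher topological complexities $\TC_m(X)$ \cite{Rud}. These numbers are homotopy invariants, so they define invariants $\TC_m(\pi)=\TC_m(K(\pi,1))$ of a discrete group $\pi$. No general algebraic formula for them is known, and they can change on passing to a subgroup of finite index.

This paper concerns the subgroups of finite index in Artin's braid group $B_n$. The main examples come from the extension
\[
1\longrightarrow P_n\longrightarrow B_n\overset{\varpi}{\longrightarrow}\Sym_n\longrightarrow1,
\]
which associates to $G\le\Sym_n$ the group $B_n^G=\varpi^{-1}(G)$. Grant and Recio-Mitter \cite{GRM} proved that $\TC_m(B_n^G)\le m(n-1)-1$ if $G\le\Sym_{n-2}\times\{1\}^2$, or if $G\le\Sym_{n-k}\times\Sym_k$ and $(n,k)=(n-1,k)=(n-1,k-1)=1$. They also proved that $\TC_m(B_n^G)\ge m(n-1)-k+1$ if $G\le\Sym_{n-k}\times\Sym_k$ with $k\ge2$. We determine the exact value in all cases. Throughout the paper $n\ge3$ and $m\ge2$, and $\cZ(H)$ is the centre of $H$.

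\begin{thm}\label{thm:main}
Let $H$ be a subgroup of finite index in $B_n$. If $H/\cZ(H)$ contains two non-conjugate subgroups of the same prime order, then
\[\TC_m(H)=m(n-1).\]
Otherwise
\[\TC_m(H)=m(n-1)-1.\]
\end{thm}

\begin{thm}\label{thm:perm}
Let $G\le\Sym_n$. If $G$ contains two permutations of the same prime order, each with at most one fixed point, which are not conjugate in $G$, then $\TC_m(B_n^G)=m(n-1)$. Otherwise $\TC_m(B_n^G)=m(n-1)-1$.
\end{thm}

\begin{cor}\label{cor:examples}
\begin{enumerate}
\item If $G=\Sym_{n_1}\times\dots\times\Sym_{n_r}$ with $n_1+\dots+n_r=n$, then $\TC_m(B_n^G)=m(n-1)-1$.
\item If $G$ is the alternating group $\Alt_n$, then $\TC_m(B_n^G)=m(n-1)$ if and only if $n$ or $n-1$ is an odd prime.
\item If $G$ is generated by an $n$-cycle, then $\TC_m(B_n^G)=m(n-1)$ if and only if $n$ is not a power of $2$.
\end{enumerate}
\end{cor}

The case of $P_n$ is due to Farber and Yuzvinsky \cite{FY} for $m=2$, and to Gonz\'alez and Grant \cite{GG} in general. The closest work after \cite{GRM} is Bianchi's theorem that $\TC(B_n)=2n-3$ \cite{Bi2}. Its lower bound comes from an argument of Bianchi and Recio-Mitter \cite{BRM} and from Bianchi's computation of the cohomological dimension of $[P_n,P_n]$ \cite{Bi1}. That argument passes directly to finite index subgroups, and we claim no novelty for the resulting bound $\TC_m(H)\ge m(n-1)-1$. Our contribution is to decide between the two remaining values. Although $P_n$ and $B_n$ both have topological complexity $2n-3$, the groups between them need not.

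Bianchi's upper bound uses equivariant Morse theory, and requires the fixed point sets of the rotation action on the configuration space to be connected. This can fail for finite covers. We argue algebraically instead. As in \cite{Gr,GRM} we divide by the centre, but we allow the quotient to have torsion and study the top obstruction in its Farrell cohomology. For the lower bound $m(n-1)$ we construct a cohomology class that vanishes on the singular part of a join. This strategy goes back to work on hyperbolic groups \cite{FM,FGLO,Dr}; here the centralisers are large, and we control them using the curve complex. A prototype for the larger value is the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$, which has topological complexity $4$ by a theorem of Cohen and Vandembroucq \cite{CV}.

The quotient $F(\C,n)/G$ of the ordered configuration space of the plane is a $K(B_n^G,1)$. Thus Theorem~\ref{thm:perm} gives the complexity of collision-free motion planning for $n$ points in the plane, whichever group of relabellings is regarded as immaterial.

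\section{Topological complexity of aspherical spaces}

For a path-connected space $X$, consider the fibration $X^{[0,1]}\to X^m$ which evaluates a path at $m$ equally spaced times. Then $\TC_m(X)$ is the least $k$ such that $X^m$ has a cover by $k+1$ open sets over each of which this fibration has a section. If $X$ is a CW complex, then $\TC_m(X)\le m\dim X$.

For a group $\pi$, let $S(\pi)$ be the set of left cosets of the diagonal subgroup in $\pi^m$. An element of $\pi^m$ fixes a point of $S(\pi)$ if and only if its coordinates are all conjugate in $\pi$. Let $J_N(\pi)$ be the join of $N$ copies of $S(\pi)$. It is a simplicial complex of dimension $N-1$ on which $\pi^m$ acts, and the stabiliser of a simplex fixes it pointwise. Let $v\in H^1(\pi^m;I)$ be the class of the augmentation sequence
\[0\to I\to\Z[S(\pi)]\to\Z\to0.\]
The following is Schwarz's theory \cite{Sch} applied to the covering of $X^m$ defined by the diagonal subgroup; see \cite{CF,FGLO,FO,BCE}.

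\begin{thm}\label{thm:schwarz}
Let $X$ be a finite CW complex which is a $K(\pi,1)$.
\begin{enumerate}
\item $\TC_m(\pi)\le N-1$ if and only if there is a $\pi^m$-map $\tilde X^m\to J_N(\pi)$.
\item If $N=m\dim X\ge3$ and $v^N=0$ in $H^N(\pi^m;I^{\otimes N})$, then $\TC_m(\pi)\le N-1$.
\end{enumerate}
\end{thm}

\begin{thm}[Grant--Lupton--Oprea \cite{GLO}, Farber--Oprea \cite{FO}]\label{thm:GLO}
If $\pi$ is as above and $L\le\pi^m$ acts freely on $S(\pi)$, then $\TC_m(\pi)\ge\cd(L)$.
\end{thm}

We write $\cN_\Gamma$ and $\cZ_\Gamma$ for normalisers and centralisers in a group $\Gamma$. Above the virtual cohomological dimension, ordinary cohomology agrees with Farrell cohomology, which gives the next statement.

\begin{thm}[{Brown \cite[X.3 and X.7.4]{Br}}]\label{thm:brown}
Let $\Gamma$ be a group, let $M$ be a $\Gamma$-module, and suppose that $\vcd(\Gamma)<j<\infty$.
\begin{enumerate}
\item $H^j(\Gamma;M)$ is annihilated by the index of any torsion-free subgroup of finite index.
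\item If all finite subgroups of $\Gamma$ are cyclic and $p$ is prime, then restriction gives an isomorphism of $p$-primary parts
\[H^j(\Gamma;M)_{(p)}\cong\prod_Q H^j(\cN_\Gamma(Q);M)_{(p)},\]
where $Q$ runs over the conjugacy classes of subgroups of order $p$.
\end{enumerate}
\end{thm}

A central extension $1\to\Z\to\tilde\Gamma\to\Gamma\to1$ has an Euler class $e\in H^2(\Gamma;\Z)$. For each $\Gamma$-module $M$ there is an exact Gysin sequence
\begin{equation}\label{eq:gysin}
H^{j-2}(\Gamma;M)\xrightarrow{e\,\cup}H^j(\Gamma;M)\to H^j(\tilde\Gamma;M)\to H^{j-1}(\Gamma;M)\xrightarrow{e\,\cup}H^{j+1}(\Gamma;M).
\end{equation}
In particular, if $\cd(\Gamma)$ is finite then $\cd(\tilde\Gamma)=\cd(\Gamma)+1$.

Finally, $H^*_\Gamma(X,X';M)$ denotes Borel equivariant cohomology \cite[VII.7]{Br}. We say that a class in $H^*(\Gamma;M)$ \emph{vanishes on $X$} if its image in $H^*_\Gamma(X;M)$ is zero. An equivariant cellular map which is a homology isomorphism induces an isomorphism on $H^*_\Gamma$. If $\Gamma$ freely permutes the cells of $X$ outside $X'$, then $H^j_\Gamma(X,X';M)=0$ for $j>\dim X$.

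\section{Braid groups and their subgroups}

From now on we put
\[d=n-1,\qquad N=md.\]
The group $B_n$ has a finite $K(\pi,1)$ of dimension $d$, the Salvetti complex, and hence so does each subgroup of finite index. Its centre is generated by the full twist $\Delta^2$. A bar denotes the image of an element or subgroup in $\bar B_n=B_n/\langle\Delta^2\rangle$.

We identify $\bar B_n$ with the group of mapping classes of the sphere with $n+1$ punctures which fix the puncture $\infty$. Then $\bar P_n$ is the pure mapping class group, and $P_n\cong\bar P_n\times\langle\Delta^2\rangle$. By the Fadell--Neuwirth fibrations, $\bar P_n$ is an iterated extension of free groups of ranks $2,\dots,n-1$. It therefore has a finite $K(\pi,1)$ of dimension $n-2$ with non-zero Euler characteristic. The last statement also holds for the trivial group $\bar P_2$.

Let $\delta$ be the braid rotating the vertices of a regular $n$-gon through $2\pi/n$. Let $\epsilon$ be the braid rotating the vertices of a regular $(n-1)$-gon through $2\pi/(n-1)$ about a strand at the origin. Thus $\delta^n=\epsilon^{n-1}=\Delta^2$. If $p$ is a prime dividing $n(n-1)$, put
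\[k=\lfloor n/p\rfloor,\]
and let $\rho=\delta^k$ if $p\mid n$ and $\rho=\epsilon^k$ if $p\mid n-1$. This is a rotation through $2\pi/p$, and $\rho^p=\Delta^2$.

\begin{lem}\label{lem:periodic}
\begin{enumerate}
\item Every finite subgroup of $\bar B_n$ is cyclic, and the exponent sum $\bar B_n\to\Z/n(n-1)$ is injective on it.
\item If $Q\le\bar B_n$ has prime order $p$, then $p\mid n(n-1)$ and $Q$ is conjugate to $\langle\bar\rho\rangle$.
\item For such $Q$, the normaliser and centraliser of $Q$ in $\bar B_n$ coincide, and their preimage in $B_n$ has cohomological dimension $k$. Moreover $\cZ_{\bar P_n}(Q)$ is isomorphic to a finite index subgroup of $\bar P_{k+1}$.
\item The map $\varpi$ sends $\cZ_{B_n}(\rho)$ onto $\cZ_{\Sym_n}(\varpi(\rho))$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage in $B_n$ of a finite subgroup is torsion-free and virtually cyclic, so it is infinite cyclic. By the theorem of Eilenberg and Ker\'ekj\'art\'o \cite[Lemma 3.1]{GMW}, its generator is conjugate to a power of $\delta$ or $\epsilon$. The elements $\bar\delta,\bar\epsilon$ have orders $n,n-1$ and exponent sums $n-1,n$. This proves (1) and (2).

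The exponent sum is invariant under conjugation. Hence the normaliser of $\langle\bar\rho\rangle$ is its centraliser, and the preimage of this group in $B_n$ is $\cZ_{B_n}(\rho)$. By Bessis--Digne--Michel \cite{BDM} (see \cite[Section 3]{GMW}), $\cZ_{B_n}(\rho)$ consists of the braids symmetric under rotation through $2\pi/p$. The map $w\mapsto w^p$ identifies it with the braid group of $k$ points in $\C\setminus\{0\}$. Adding a strand at $0$, we regard the latter as a finite index subgroup of $B_{k+1}$, so it has cohomological dimension $k$. Under this identification $\rho$ becomes the full twist, and pure braids go to pure braids. Since $\bar P_n\cap\langle\bar\rho\rangle=1$, the group $\cZ_{\bar P_n}(\bar\rho)$ embeds with finite index in $\bar P_{k+1}$. This proves (3).

Finally, $\cZ_{\Sym_n}(\varpi(\rho))=\Z/p\wr\Sym_k$. Symmetric braids can permute the $k$ orbits of length $p$ and rotate each orbit separately, which gives (4).
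\end{proof}

Let $H\le B_n$ have finite index. An element of $\bar B_n$ commuting with a non-zero power of every Dehn twist is trivial. Therefore $\cZ(H)=H\cap\langle\Delta^2\rangle$ and $H/\cZ(H)=\bar H$. We write $z$ for the positive power of $\Delta^2$ which generates $\cZ(H)$.

\begin{lem}\label{lem:roots}
For a prime $p$, the map $u\mapsto\langle\bar u\rangle$ is a bijection from the $p$th roots of $z$ in $H$ to the subgroups of order $p$ in $\bar H$. It commutes with conjugation by $H$.
\end{lem}

\begin{proof}
A $p$th root of $z$ does not lie in $\langle z\rangle$, so its image has order $p$. Conversely, the preimage in $H$ of a subgroup of order $p$ is infinite cyclic and contains $\langle z\rangle$ with index $p$. It contains exactly one $p$th root of $z$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $\Gamma\le\bar B_n$ have finite index, and let $P,P'\le\Gamma$ be non-conjugate subgroups of prime order $p$. Then $P$ and $P'$ have non-conjugate images in some finite quotient of $\Gamma$.
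\end{lem}

\begin{proof}
The group $\Gamma$ is commensurable with an iterated extension of finitely generated free groups. It is therefore residually finite and cohomologically good \cite[I.2.6]{Se}. Minasyan and Zalesskii \cite[Theorem 1.5]{MZ} proved that in a residually finite good group of finite $\vcd$, the conjugacy class of an element of prime order is closed in the profinite topology. So some finite quotient separates the conjugacy class of a generator of $P$ from the finite set $P'$.
\end{proof}

A \emph{multicurve} is a non-empty set of isotopy classes of disjoint essential simple closed curves on the punctured sphere. It has at most $n-2$ components. Let $\cC$ be the order complex of the poset of multicurves. This is the subdivided curve complex, and it has dimension $d-2$.

\begin{thm}[Harer \cite{Ha}]\label{thm:harer}
\begin{enumerate}
\item $\cC$ is homotopy equivalent to a wedge of $(d-2)$-spheres. Each torsion-free finite index subgroup of $\bar B_n$ is a duality group of dimension $d-1$ with dualising module $\St=\tilde H_{d-2}(\cC)$.
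\item There is a simplicial complex $Y$ of dimension $d-1$ with an action of $\bar B_n$, such that the stabiliser of each simplex is finite and fixes it pointwise, and $Y^L$ is contractible for every finite subgroup $L$.
\end{enumerate}
\end{thm}

Here $Y$ is Harer's spine, the order complex of the filling arc systems based at $\infty$; these have between $n-1$ and $2n-3$ arcs. It is an equivariant deformation retract of Teichm\"uller space, in which finite groups have contractible fixed sets \cite{Ke}. See also \cite{CJLS}. In particular, every torsion-free subgroup of $\bar B_n$ has cohomological dimension at most $d-1$.

Let $\cA$ be the discrete set of unordered pairs of projective measured foliations which occur as the fixed points of a pseudo-Anosov element of $\bar B_n$. We need the following standard facts \cite[Chapters 7 and 8]{Iv}.
\begin{itemize}
\item The stabiliser of a point of $\cA$ is infinite and virtually cyclic. Its elements of infinite order are pseudo-Anosov with that pair of fixed points.
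\item If an infinite subgroup $L$ preserves a multicurve, then its canonical reduction system $\sigma(L)$ is a non-empty $L$-invariant multicurve which crosses no $L$-invariant multicurve.
\item An element of infinite order is pseudo-Anosov or preserves a multicurve. Consequently its centraliser fixes a point of $\cC\sqcup\cA$.
\end{itemize}
Put $E_\infty=\cC\sqcup\cA$, and let $E$ be the join $Y*E_\infty$. Then $\dim E=2d-2$, and every simplex outside $E_\infty$ has finite stabiliser.

\begin{lem}\label{lem:fixed}
If $L\le\bar B_n$ is finite or centralises an element of infinite order, then $E^L$ is contractible.
\end{lem}

\begin{proof}
We have $E^L=Y^L*E_\infty^L$, which is contractible if $L$ is finite. Suppose that $L$ is infinite. Then $E^L=\cC^L\sqcup\cA^L$, which is non-empty by hypothesis. If $\cA^L\ne\emptyset$, then $L$ contains a pseudo-Anosov element, so $E^L$ is a single point. Otherwise $E^L=\cC^L$, and the poset maps $\sigma\le\sigma\cup\sigma(L)\ge\sigma(L)$ contract it.
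\end{proof}

\section{Upper bounds}

We always have $\TC_m(H)\le N$ for dimensional reasons. The next result improves this by one.

\begin{thm}\label{thm:upper}
Let $H\le B_n$ have finite index. Suppose that for each prime $p$, all subgroups of order $p$ in $\bar H$ are conjugate. Then $\TC_m(H)\le N-1$.
\end{thm}

\begin{proof}
Put $\zeta=(z,\dots,z)$ and $\Pi=H^m/\langle\zeta\rangle$. As $\zeta$ acts trivially on $S=S(H)$, the class $v$ is inflated from the class $\bar v\in H^1(\Pi;I)$ of the same augmentation sequence. By Theorem~\ref{thm:schwarz}(2) it suffices to prove that $\bar v^N=0$.

\emph{Step 1: reduction to normalisers.}
The group $\Pi$ is commensurable with $\bar P_n^m\times\Z^{m-1}$, so $\vcd(\Pi)=N-1$. Let $\lambda\colon\Pi\to\Z/n(n-1)$ be the exponent sum of the first coordinate. We claim that $\ker\lambda$ is torsion-free. Let $(u_1,\dots,u_m)$ represent a torsion element of $\ker\lambda$, so that $u_i^j=z^l$ for all $i$, with $j\ge1$. By Lemma~\ref{lem:periodic}(1) we have $u_1=z^h$ for some $h$. Then $l=jh$ and $(u_iz^{-h})^j=1$, so $u_i=z^h$ for every $i$. This proves the claim.

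It follows that finite subgroups of $\Pi$ are cyclic, and are centralised by their normalisers. By Theorem~\ref{thm:brown} it is enough to prove the following: if $Q\le\Pi$ has prime order $p$ and $C=\cN_\Pi(Q)$, then the restriction $\bar v^N|_C$ has order prime to $p$.

\emph{Step 2: the restriction is inflated from $C/Q$.}
The preimage of $Q$ in $H^m$ is infinite cyclic, generated by an element $u=(u_1,\dots,u_m)$ with $u_i^p=z$ for all $i$. By the hypothesis and Lemma~\ref{lem:roots}, the $u_i$ are all conjugate in $H$. Hence $S^Q\neq\emptyset$.

The group $D=C/Q$ acts on $S^Q$. Let $w\in H^1(D;I')$ be the class of the augmentation sequence $0\to I'\to\Z[S^Q]\to\Z\to0$. By naturality, $\bar v^N|_C$ is the image of the inflation of $w^N$ to $C$ under the coefficient map $I'^{\otimes N}\to I^{\otimes N}$.

\emph{Step 3: dividing by the Euler class.}
Comparing exponent sums shows that the preimage of $C$ in $H^m$ is $\tilde C=\prod_i\cZ_H(u_i)$. By Lemma~\ref{lem:periodic}(3) we have $\cd(\tilde C)\le mk$, where $k=\lfloor n/p\rfloor$. Let $e_C$ and $e_D$ be the Euler classes of the central extensions
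\[1\to\langle\zeta\rangle\to\tilde C\to C\to1,\qquad 1\to\langle u\rangle\to\tilde C\to D\to1.\]
Since $\zeta=u^p$, the inflation of $e_D$ to $C$ is $p\,e_C$.

The group $C\cap\ker\lambda$ maps isomorphically onto a subgroup $D_0\le D$, whose index $|\lambda(C)/\lambda(Q)|$ divides $n(n-1)/p$. Being a torsion-free subgroup of $\Pi$, it has finite cohomological dimension. Applying \eqref{eq:gysin} to its preimage in $\tilde C$ gives $\cd(D_0)\le mk-1$.

By \eqref{eq:gysin}, multiplication by $e_D$ maps $H^{j-2}(D;I'^{\otimes N})$ onto $H^j(D;I'^{\otimes N})$ whenever $j>mk$. Hence, with $q=\lfloor(N-mk)/2\rfloor$, we can write
\[w^N=e_D^{\,q}\cup y,\qquad y\in H^{N-2q}(D;I'^{\otimes N}).\]
The inflation of $w^N$ to $C$ is therefore $e_C^{\,q}$ times the inflation of $p^qy$. Since $N-2q\ge mk>\vcd(D)$, the class $y$ is annihilated by $n(n-1)/p$.

Let $p^a$ be the largest power of $p$ dividing $n(n-1)$. It divides $n$ or $n-1$, so $n\ge2^a\ge2a$. As $m\ge2$ and $k\le n/2$, we obtain
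\[q\ge n-1-k\ge n/2-1\ge a-1.\]
Thus $p^qy$ has order prime to $p$, and so does $\bar v^N|_C$.
\end{proof}

\section{Lower bounds}

We first record the bound which follows from \cite{BRM,Bi1}.

\begin{thm}\label{thm:lower1}
If $H\le B_n$ has finite index, then $\TC_m(H)\ge N-1$.
\end{thm}

\begin{proof}
The full twists on the first $j$ strands, for $2\le j\le n$, generate a subgroup $\Z^{n-1}\le P_n$. Linking numbers show that it meets $[P_n,P_n]$ trivially. Bianchi \cite{Bi1} proved that $\cd([P_n,P_n])=n-2$. Let $A$ and $B$ be the intersections of these two groups with $H$. They have finite index in them, so $A\cong\Z^{n-1}$ and $\cd(B)=n-2$. Since $[P_n,P_n]$ is normal in $B_n$, the group $A\times B\times A^{m-2}$ acts freely on $S(H)$. Its cohomological dimension is $(m-1)(n-1)+n-2=N-1$, and Theorem~\ref{thm:GLO} applies.
\end{proof}

The rest of this section proves the following theorem.

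\begin{thm}\label{thm:lower2}
Let $H\le B_n$ have finite index. If $\Gamma=\bar H$ has non-conjugate subgroups $P,P'$ of the same prime order $p$, then $\TC_m(H)\ge N$.
\end{thm}

For $A\le\Gamma$, let $\tilde A$ be its preimage in $H$. Given $A,B\le\Gamma$, let $A\times B$ act on the set $\Gamma$ by $(a,b)s=asb^{-1}$. Let $K(A,B)$ be the simplicial complex whose simplices are the non-empty finite subsets of $\Gamma$ fixed pointwise by some non-trivial element of $A\times B$.

\begin{lem}\label{lem:criterion}
Let $A,B\le\Gamma$ be of type $FP_\infty$, and let $M,M'$ be representations of $A,B$ over a field. Suppose that $\alpha\in H^d(A;M)$ and $\alpha'\in H^d(B;M')$ have non-zero inflations to $\tilde A$ and $\tilde B$. If $\alpha\times\alpha'$ vanishes on $K(A,B)$, then $\TC_m(H)\ge N$.
\end{lem}

\begin{proof}
Put $\Lambda=A\times B\times A^{m-2}$, and consider the class
\[\omega=\alpha\times\alpha'\times\alpha\times\dots\times\alpha\]
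of degree $N$ in the cohomology of $\Lambda$. By the K\"unneth theorem, its inflation to $\tilde A\times\tilde B\times\tilde A^{m-2}$ is non-zero. Suppose that $\TC_m(H)\le N-1$. Theorem~\ref{thm:schwarz}(1) gives $H^m$-maps
\[\tilde X^m\to J_N(H)\to J\coloneqq J_N(\Gamma).\]
As $\tilde X^m$ is contractible, the inflation map factors through $H^N_\Lambda(J)$. We obtain a contradiction by showing that $\omega$ vanishes on $J$.

Let $J'\subseteq J$ be the subcomplex of simplices with non-trivial stabiliser in $\Lambda$. Since $\dim J=N-1$, we have $H^N_\Lambda(J,J')=0$. So it suffices to show that $\omega$ vanishes on $J'$. The map $S(\Gamma)\to\Gamma$ given by $[g_1,\dots,g_m]\mapsto g_1g_2^{-1}$ is equivariant along the projection $\Lambda\to A\times B$. A non-trivial element of $\Lambda$ fixing a point of $S(\Gamma)$ has conjugate coordinates, so it has non-trivial image in $A\times B$. We therefore get an equivariant simplicial map $J'\to K(A,B)$. Hence the pullback of $\alpha\times\alpha'$ to $\Lambda$ vanishes on $J'$, and so does its multiple $\omega$.
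\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2} for $n=3$ and $p=2$]
Here $\bar B_3\cong\Z/2*\Z/3$. By the Kurosh theorem, after conjugating $P$ and $P'$ we can write $\Gamma=P*P'*\Gamma''$. As $\Gamma$ is not virtually cyclic, we may choose $1\ne g\in\Gamma''$. Put $A=P*gPg^{-1}$ and $B=P'*gP'g^{-1}$.

The cyclically reduced form of a non-trivial element of $A$ contains a letter from $P$ and none from $P'$, and the reverse holds for $B$. No such elements are conjugate in $\Gamma$, so $K(A,B)=\emptyset$. The space $H^2(A;\F_2)$ has dimension $2$, while by \eqref{eq:gysin} the kernel of inflation to $\tilde A$ has dimension at most $1$. The same is true of $B$, so Lemma~\ref{lem:criterion} applies.
\end{proof}

From now on we assume that $(n,p)\ne(3,2)$. We begin by choosing the subgroups and the coefficients. Write $T_c$ for the Dehn twist about a curve $c$.

\begin{lem}\label{lem:characters}
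There is a finite index subgroup $\Gamma_0\le\Gamma\cap\bar P_n$, normal in $\bar B_n$, such that $A=P\Gamma_0$ and $B=P'\Gamma_0$ have the following properties.
\begin{enumerate}
\item $A\cap sBs^{-1}=\Gamma_0$ for every $s\in\Gamma$.
\item Put $r=[\bar B_n:\Gamma_0]$ and $T_\sigma=\prod_{c\in\sigma}T_c^r\in\Gamma_0$. There are homomorphisms $\psi\colon A\to\Z$ and $\psi'\colon B\to\Z$ which are non-zero on $T_\sigma$ for every multicurve $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:separate}, property (1) holds for every sufficiently small $\Gamma_0$.

The pure mapping class group $F$ of the four-punctured sphere is the fundamental group of a three-punctured sphere, and its Dehn twists are the conjugates of the three positively oriented loops around the punctures. Put $\ell=n^2$, and let $R$ be the kernel of $F\to H_1(F;\Z/\ell)$. The corresponding covering surface has $3\ell$ punctures. The only relation among their classes in $H_1(R;\Q)$ is that their sum is zero.

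Forgetting all but four punctures gives finitely many homomorphisms $f\colon\bar P_n\to F$. Each sends a Dehn twist to a Dehn twist or to the identity. Choose $\Gamma_0$ so small that (1) holds and $f(\Gamma_0)\le R$ for every $f$.

Fix a multicurve $\sigma$. The transfer $H_1(A;\Q)\to H_1(\Gamma_0;\Q)$ sends $[T_\sigma]$ to $\sum_{g\in P}[T_{g\sigma}]$, which is a sum of at most $p(n-2)<3\ell$ classes $[T_c^r]$. Choose $f$ so that it retains two punctures on each side of some component of $\sigma$. In $H_1(R;\Q)$, each class $f_*[T_c^r]$ is zero or a positive multiple of the class of a puncture, and at least one is non-zero. Fewer than $3\ell$ punctures occur, so the sum is non-zero. Thus $[T_\sigma]\ne0$ in $H_1(A;\Q)$.

There are finitely many $A$-orbits of multicurves, so the classes $[T_\sigma]$ form a finite set of non-zero vectors in the finite-dimensional space $H_1(A;\Q)$. Some integral linear form $\psi$ is non-zero on all of them. The construction of $\psi'$ is the same.
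\end{proof}

Let $\F=\F_p(t)$. Let $M$ be $\F$ with $a\in A$ acting as $t^{\psi(a)}$, and let $M'$ be $\F$ with $b\in B$ acting as $t^{\psi'(b)}$. The next lemma holds equally for $B$ and $M'$.

\begin{lem}\label{lem:class}
\begin{enumerate}
\item $H^*_{\cN_A(Q)}(\cC^Q;M)=0$ for every finite subgroup $Q\le\Gamma$. In particular $H^*_A(\cC;M)=0$.
\item There is a class $\alpha\in H^d(A;M)$ with non-zero inflation to $\tilde A$.
\item Every class in $H^d(A;M)$ restricts to zero on each infinite cyclic or infinite dihedral subgroup of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A central element of a group acts trivially on its homology and cohomology. Since $T_\sigma$ acts on $M$ by a scalar different from $1$, any subgroup of $A$ whose centre contains some $T_\sigma$ has vanishing homology and cohomology with coefficients in $M$.

A simplex of $\cC^Q$ is a chain $\sigma_0\subset\dots\subset\sigma_j$ of $Q$-invariant multicurves. The element $T_{\sigma_0}$ lies in $\Gamma_0$, commutes with $Q$ and fixes the simplex. It is central in the stabiliser of the simplex in $\cN_A(Q)$. The claim follows from the isotropy spectral sequence.

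(2) Theorem~\ref{thm:harer}(1) gives an exact sequence of free abelian groups
\[0\to\St\to C_{d-2}(\cC)\to\dots\to C_0(\cC)\to\Z\to0.\]
By Shapiro's lemma and the argument for (1), $H_*(\Gamma_0;C_i(\cC)\otimes M)=0$ for all $i$. Duality and dimension shifting now give
\[H^j(\Gamma_0;M)\cong H_{d-1-j}(\Gamma_0;\St\otimes M)\cong H_{2d-2-j}(\Gamma_0;M)\qquad(j\le d-2).\]
The last group is zero because $\cd(\Gamma_0)=d-1$. The Hochschild--Serre spectral sequence yields $H^{d-2}(A;M)=0$. By \eqref{eq:gysin}, inflation to $\tilde A$ is injective on $H^d(A;M)$.

It remains to show that $H^d(A;M)\ne0$. Since $\vcd(A)=d-1$, Theorem~\ref{thm:brown}(2) shows that this group surjects onto $H^d(\cN_A(P);M)$. We have $\cN_A(P)=P\times C_0$, where $C_0=\cZ_{\Gamma_0}(P)$. By Lemma~\ref{lem:periodic}(3), the group $C_0$ has a finite $K(\pi,1)$ of dimension $k-1<d$ with non-zero Euler characteristic. Hence $H^j(C_0;M)\ne0$ for some $j<d$. The finite group $P$ lies in $\ker\psi$, and $\F$ has characteristic $p$. Therefore $H^d(P\times C_0;M)$ contains the non-zero summand $H^{d-j}(P;\F)\otimes H^j(C_0;M)$.

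(3) The cyclic case is clear, as $d\ge2$. If $A$ contains an infinite dihedral group $Q_1*Q_2$, then $p=2$, and so $n\ge4$. By the Mayer--Vietoris sequence it suffices to show that each class restricts to zero on every subgroup $Q\le A$ of order $2$.

Up to conjugacy in $\bar B_n$, the group $Q$ is generated by a half-turn which interchanges $k\ge2$ pairs of punctures. Placing these pairs at different distances from the origin, we see that $Q$ preserves an essential round circle $c$. The element $T_c^r\in A$ centralises $Q$. It acts on $H^d(Q;M)$ by a scalar different from $1$, but it fixes every class restricted from $A$. All such classes are therefore zero.
\end{proof}

Fix $\alpha\in H^d(A;M)$ and $\alpha'\in H^d(B;M')$ with non-zero inflations. We compare $K(A,B)$ with the $(A\times B)$-space
\[W=\{(x,y)\in E\times E\mid \Gamma x=\Gamma y\}.\]
It is a cell complex of dimension $2d-2$, with one cell for each pair $(e,e')$ of simplices of $E$ in the same $\Gamma$-orbit. The stabiliser of this cell is $A_e\times B_{e'}$. Let $W_\infty=W\cap(E_\infty\times E_\infty)$.

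\begin{lem}\label{lem:W}
The class $\alpha\times\alpha'$ vanishes on $W$.
\end{lem}

\begin{proof}
We use two consequences of Lemma~\ref{lem:characters}(1). Every non-trivial finite subgroup of $A$ or $B$ has order $p$, and no such subgroup of $A$ is $\Gamma$-conjugate to a subgroup of $B$.

\emph{Step 1: lifting to a relative class.}
For $x\in\cA$, the stabiliser $A_x$ has the infinite cyclic group $(\Gamma_0)_x$ as a normal subgroup of index $1$ or $p$. So $A_x$ is infinite cyclic, infinite dihedral, or isomorphic to $\Z\times\Z/p$. The same holds for $B_x$. Let $E_2\subseteq\cA$ be the union of those $\Gamma$-orbits which contain a point $x$ with $A_x\cong\Z\times\Z/p$, and let $E_1=E_\infty\setminus E_2$.

If $x\in E_2$, then $B_x\not\cong\Z\times\Z/p$. Indeed, a torsion element of the virtually cyclic group $\Gamma_x$ which commutes with an element of infinite order lies in the maximal finite normal subgroup of $\Gamma_x$. That subgroup is cyclic, so it has at most one subgroup of order $p$. If $B_x\cong\Z\times\Z/p$, this subgroup of order $p$ would lie both in $B$ and in a conjugate of $A$, which is impossible.

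By Lemma~\ref{lem:class}(1) and (3), it follows that $\alpha$ vanishes on $E_1$ and $\alpha'$ vanishes on $E_2$. Since $E$ is contractible, we may choose lifts
\[\hat\alpha\in H^d_A(E,E_1;M),\qquad\hat\alpha'\in H^d_B(E,E_2;M').\]
As $E_1$ and $E_2$ are $\Gamma$-invariant, $W_\infty=W\cap(E_1\times E\cup E\times E_2)$. So $\hat\alpha\times\hat\alpha'$ pulls back to a class
\[\theta\in H^{2d}_{A\times B}(W,W_\infty;M\otimes M')\]
which lifts the image of $\alpha\times\alpha'$. We show that $\theta=0$.

\emph{Step 2: restricting to fixed sets.}
Let $\mathcal Q$ be the set of pairs $(Q,Q')$ of $\Gamma$-conjugate subgroups of order $p$ such that $Q\le A$ or $Q'\le B$. Put
\[W_{Q,Q'}=W\cap(E^Q\times E^{Q'}),\qquad V=W_\infty\cup\bigcup_{(Q,Q')\in\mathcal Q}W_{Q,Q'}.\]
If a cell $(e,e')$ lies outside $W_\infty$, then $\Gamma_e$ and $\Gamma_{e'}$ are conjugate finite cyclic groups, and each has at most one subgroup of order $p$. So the cell lies in at most one $W_{Q,Q'}$, and it lies in one if $A_e\times B_{e'}\ne1$.

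Thus $A\times B$ freely permutes the cells outside $V$. Since $\dim W<2d$, the restriction of $\theta$ to $(V,W_\infty)$ is zero only if $\theta=0$. Moreover, the cellular chain complex of $(V,W_\infty)$ is the direct sum of those of the pairs $(W_{Q,Q'},W_{Q,Q'}\cap W_\infty)$. By Shapiro's lemma it suffices to show, for each $(Q,Q')\in\mathcal Q$, that $\theta$ restricts to zero in
\[H^{2d}_{\cN_A(Q)\times\cN_B(Q')}(W_{Q,Q'},W_{Q,Q'}\cap W_\infty;M\otimes M').\]
This restriction is pulled back from the cross product of classes in the groups
\begin{equation}\label{eq:two}
H^d_{\cN_A(Q)}(E^Q,E_1^Q;M)\qquad\text{and}\qquad H^d_{\cN_B(Q')}(E^{Q'},E_2^{Q'};M').
\end{equation}

\emph{Step 3: one of the groups \eqref{eq:two} is zero.}
Suppose first that $Q'\le B$, so that $Q\not\le A$. Then $L=\cN_A(Q)$ is torsion-free. Indeed, an element of order $p$ in $L$ generates with $Q$ a finite, hence cyclic, group, and would therefore generate $Q$. So $\cd(L)\le d-1$. As $E^Q$ is contractible, we have an exact sequence
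\[H^{d-1}_L(E_1^Q;M)\to H^d_L(E^Q,E_1^Q;M)\to H^d(L;M)=0.\]
The space $E_1^Q$ is the disjoint union of $\cC^Q$ and a subset of $\cA$. The first part contributes nothing, by Lemma~\ref{lem:class}(1). The second contributes a product of groups $H^{d-1}(L_x;M)$, with $L_x$ trivial or infinite cyclic. These vanish if $d\ge3$. If $d=2$, then $k=1$, so $L$ is finite by Lemma~\ref{lem:periodic}(3). Then $L$ is trivial, and the groups again vanish. Hence the first group in \eqref{eq:two} is zero.

If $Q\le A$, the same argument applied to $\cN_B(Q')$ and $E_2^{Q'}\subseteq\cA$ shows that the second group in \eqref{eq:two} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2} for $(n,p)\ne(3,2)$]
By Lemma~\ref{lem:criterion} it suffices to show that $\alpha\times\alpha'$ vanishes on $K=K(A,B)$.

Let $\tau$ be a simplex of $K$, fixed pointwise by $(a,b)\ne1$. Then $a=sbs^{-1}$ for every $s\in\tau$. By Lemma~\ref{lem:characters}(1), $a$ is a non-trivial element of $\Gamma_0$, so it has infinite order. It commutes with the group $L(\tau)$ generated by the elements $s_1s_2^{-1}$ with $s_1,s_2\in\tau$. Consider the subcomplex
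\[\Phi(\tau)=\{(x,y)\in E\times E\mid x=sy\text{ for all }s\in\tau\}\subseteq W.\]
The first projection identifies $\Phi(\tau)$ with $E^{L(\tau)}$, which is contractible by Lemma~\ref{lem:fixed}.

The assignment $\tau\mapsto\Phi(\tau)$ is equivariant and reverses inclusions. Hence
\[U=\bigcup_\tau\tau\times\Phi(\tau)\]
is an $(A\times B)$-invariant subcomplex of $K\times W$. Filtering $U$ by the preimages of the skeleta of $K$ shows that the projection $U\to K$ is a homology isomorphism, because every $\Phi(\tau)$ is contractible. It therefore induces an isomorphism in equivariant cohomology. On the other hand $U$ maps equivariantly to $W$, so $\alpha\times\alpha'$ vanishes on $U$ by Lemma~\ref{lem:W}. Thus it vanishes on $K$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper}, \ref{thm:lower1} and \ref{thm:lower2}, together with the dimension bound $\TC_m(H)\le N$.

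\section{Mixed braid groups and other examples}

It remains to express the criterion in terms of permutations.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
For $H=B_n^G$ we have $z=\Delta^2$. By Lemma~\ref{lem:roots}, the conjugacy classes of subgroups of order $p$ in $\bar H$ correspond to the conjugacy classes of $p$th roots of $\Delta^2$ in $H$.

If $p\nmid n(n-1)$, there are no such roots, and no permutation of order $p$ has at most one fixed point. Suppose that $p\mid n(n-1)$. By Lemmas~\ref{lem:periodic}(2) and \ref{lem:roots}, the $p$th roots of $\Delta^2$ in $B_n$ are the conjugates of $\rho$. Their images in $\Sym_n$ are exactly the permutations of order $p$ with at most one fixed point. A root lies in $H$ if and only if its image lies in $G$.

By Theorem~\ref{thm:main}, it now suffices to show that two roots $u,u'\in H$ are conjugate in $H$ whenever $\varpi(u),\varpi(u')$ are conjugate in $G$. After conjugating in $H$ we may assume that $\varpi(u)=\varpi(u')$. Write $u'=gug^{-1}$ with $g\in B_n$. Then $\varpi(g)$ commutes with $\varpi(u)$, so Lemma~\ref{lem:periodic}(4) provides $c\in\cZ_{B_n}(u)$ with $\varpi(c)=\varpi(g)$. The braid $gc^{-1}\in P_n\le H$ conjugates $u$ to $u'$.
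\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(1) Let $g\in G$ have prime order $p$ and at most one fixed point. The number of its fixed points in the $i$th block is $0$ or $1$, and is congruent to $n_i$ modulo $p$. So $p$ determines the cycle type of $g$ on every block, and hence its conjugacy class in $G$.

(2) A conjugacy class of even permutations splits in $\Alt_n$ exactly when its cycle lengths are odd and distinct. For $k$ cycles of length $p$ and at most one fixed point, this means that $k=1$ and $p$ is odd. Equivalently, $p$ is an odd prime equal to $n$ or $n-1$.

(3) The group $G$ is abelian, and its non-trivial elements have no fixed points. It has two distinct elements of the same prime order if and only if $n$ has an odd prime factor.
\end{proof}

\begin{ex}
The smallest instance of the larger value can be checked independently. For $n=3$ and $G=\Alt_3$ we have
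\[H=B_3^G=\langle x,y\mid x^3=y^3\rangle,\qquad x=\sigma_1\sigma_2,\quad y=\sigma_2\sigma_1.\]
Since $H_1(H;\Z)\cong\Z\oplus\Z/3$, some class in $H^1(H;\F_3)$ has a non-zero Bockstein $b$. By Farber and Grant \cite{FG}, the zero-divisor $b\times1-1\times b$ has weight at least $2$. Its square is $-2\,b\times b\ne0$, so $\TC(H)=4$. On the other hand $P_3\le H\le B_3$, and $\TC(P_3)=\TC(B_3)=3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BDM} D. Bessis, F. Digne and J. Michel, \emph{Springer theory in braid groups and the Birman--Ko--Lee monoid}, Pacific J. Math. 205 (2002).

\bibitem{Bi1} A. Bianchi, \emph{On the homology of the commutator subgroup of the pure braid group}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1905.05099.

\bibitem{Bi2} A. Bianchi, \emph{An upper bound on the topological complexity of discriminantal varieties}, Homology Homotopy Appl. 24 (2022); arXiv:2010.09615.

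\bibitem{BRM} A. Bianchi and D. Recio-Mitter, \emph{Topological complexity of unordered configuration spaces of surfaces}, Algebr. Geom. Topol. 19 (2019); arXiv:1712.07068.

\bibitem{BCE} Z. B{\l}aszczyk, J. Carrasquel-Vera and A. Espinosa Baro, \emph{On the sectional category of subgroup inclusions and Adamson cohomology theory}, J. Pure Appl. Algebra 226 (2022).

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CV} D. C. Cohen and L. Vandembroucq, \emph{Topological complexity of the Klein bottle}, J. Appl. Comput. Topol. 1 (2017).

\bibitem{CJLS} N. Colin, R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{The proper geometric dimension of the mapping class group of an orientable surface with punctures}, arXiv:2412.14410.

\bibitem{CF} A. Costa and M. Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. 12 (2010).

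\bibitem{Dr} A. Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003).

\bibitem{FG} M. Farber and M. Grant, \emph{Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. 19 (2019).

\bibitem{FM} M. Farber and S. Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. 12 (2020).

\bibitem{FO} M. Farber and J. Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. 258 (2019).

\bibitem{FY} M. Farber and S. Yuzvinsky, \emph{Topological robotics: subspace arrangements and collision free motion planning}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004).

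\bibitem{GG} J. Gonz\'alez and M. Grant, \emph{Sequential motion planning of non-colliding particles in Euclidean spaces}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{GMW} J. Gonz\'alez-Meneses and B. Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{Gr} M. Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. 159 (2012).

\bibitem{GLO} M. Grant, G. Lupton and J. Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. 189 (2015).

\bibitem{GRM} M. Grant and D. Recio-Mitter, \emph{Topological complexity of subgroups of Artin's braid groups}, Contemp. Math. 702 (2018); arXiv:1607.04830.

\bibitem{Ha} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

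\bibitem{Ke} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016); arXiv:1504.00613.

\bibitem{Rud} Yu. B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. 157 (2010).

\bibitem{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. Ser. 2, 55 (1966).

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
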